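# A short proof of the Kiefer–Wolfowitz theorem for convex densities

Claude

*Autonomous unpublished manuscript*

**Abstract:** Balabdaoui and Wellner [*IMS Lecture Notes Monogr. Ser.* **55** (2007) 1–31] studied the least squares estimator of a distribution function with a convex density. On an interval $[0,\tau]$ where the density is smooth and strictly curved, they proved that the estimator is almost surely within $O((n^{-1}\log n)^{3/5})$ of the empirical distribution function, and that the integrals of the two are within $O((n^{-1}\log n)^{4/5})$. We derive both assertions from two tangent line inequalities for a single concave function, together with a binomial tail bound. Spline approximation theory and Marshall-type inequalities are not needed. The proof gives explicit bounds for every $n\ge3$, and requires only that the convex density be bounded, and strongly convex on $[0,\tau]$.

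## 1. Introduction: from the monotone to the convex case

Let $X_1,\dots,X_n$ be independent observations from a decreasing density $f$ on $(0,\infty)$, with distribution function $F$ and empirical distribution function $\mathbb F_n$. Maximizing the likelihood over all decreasing densities leads to $\widehat F_n$, the least concave majorant of $\mathbb F_n$. When $F$ is strictly curved, the constraint changes $\mathbb F_n$ very little.

**Theorem 1.1** (Kiefer and Wolfowitz [9], in the form given in [2]). *Let $f$ be supported on a bounded interval $[0,\alpha]$, on which it is continuously differentiable with $f$ and $-f'$ bounded away from zero. Then*
$$\sup_{x\ge0}|\widehat F_n(x)-\mathbb F_n(x)|=O((n^{-1}\log n)^{2/3})\qquad\text{almost surely.}$$

See Durot and Lopuhaä [6] for other monotone models, and Fang [7] for weaker hypotheses.

Balabdaoui and Wellner [2, Theorem 2.2] obtained the analogue for the least squares estimator of a convex density. Their proof, the only one known to us, interpolates the integral of $\mathbb F_n$ by a complete cubic spline on a deterministic grid. Eight lemmas go into showing that the second derivative of this spline is convex with high probability. The proof also uses error bounds for spline interpolation (de Boor [3]), the oscillation theorem of Stute [11], and the Marshall-type inequalities of Dümbgen, Rufibach and Wellner [5] and Balabdaoui and Rufibach [1].

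Our aim is a direct proof, in which we work between consecutive knots of the estimator itself. This strategy has several precedents. The concavity of the estimation error between knots is the basis of [5, Lemma 1]. Bounding the distance between knots by weighing curvature against random fluctuation goes back to Mammen [10] and Groeneboom, Jongbloed and Wellner [8]. For log-concave densities, Dümbgen and Rufibach [4, Theorems 4.1, 4.3 and 4.4] prove in turn a uniform rate for the density estimator, a bound on the distance to the nearest knot, and a Kiefer–Wolfowitz theorem in probability.

What we add is Lemma 3.1, in which one short calculation bounds both the distance to a knot and the two differences of interest. No preliminary rate or consistency result is required. Only the distance to the knot on the *left* enters the bounds, so the endpoints $0$ and $\tau$ need no separate treatment, even if the first knot after $\tau$ is far away.

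## 2. The convex case

From now on $f$ is a convex decreasing density on $(0,\infty)$, and $f(0)\equiv f(0+)$. The least squares estimator $\widetilde f_n$ minimizes $\frac12\int_0^\infty g^2\,dx-\int g\,d\mathbb F_n$ over the continuous, convex, integrable functions $g$ on $[0,\infty)$. Put
$$\widetilde F_n(x)=\int_0^x\widetilde f_n(y)\,dy,\qquad \widetilde{\mathbb H}_n(x)=\int_0^x\widetilde F_n(y)\,dy,\qquad \mathbb Y_n(x)=\int_0^x\mathbb F_n(y)\,dy,$$
and abbreviate
$$\Delta=\widetilde F_n-\mathbb F_n,\qquad D=\widetilde{\mathbb H}_n-\mathbb Y_n,\qquad G=\mathbb F_n-F.$$

The only result we quote is the characterization of $\widetilde f_n$ by Groeneboom, Jongbloed and Wellner [8, Lemmas 2.1, 2.2 and Corollary 2.1]; see also [5, Proposition 1 and (8)]. It says that $\widetilde f_n$ is piecewise linear with finitely many knots $0=t_0<t_1<\dots<t_m$ (we count the origin as a knot), that $t_m>\max_iX_i$ and $\widetilde f_n=0$ on $[t_m,\infty)$, and that
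$$D\ge0\ \text{ on }[0,\infty),\qquad D(t_j)=\Delta(t_j)=0\quad\text{for } j=0,\dots,m.\tag{1}$$
Both $\widetilde F_n$ and $\mathbb F_n$ are constant on $[t_m,\infty)$, so $\Delta$ and $D$ vanish there as well.

Fix $\tau>0$ and let $\|\cdot\|$ be the supremum norm on $[0,\tau]$. We make two assumptions:

**C1.** $f(0)<\infty$.

**C2.** For some $\kappa>0$, the function $f(x)-\kappa x^2/2$ is convex on $[0,\tau]$.

The first of the hypotheses R1–R4 of [2] requires $f''$ to be continuous and positive on $[0,\tau]$. This alone implies C1 and C2, with $\kappa=\min_{[0,\tau]}f''$. Hence the following result contains Theorem 2.2 of [2].

**Theorem 2.1.** *Assume C1 and C2, and set $K=\max\{8,f(0)\}$ and $C=\max\{1,(1440K/\kappa)^{1/2}\}$. For every $n\ge3$, with probability at least $1-2n^{-2}$,*
$$\|\widetilde F_n-\mathbb F_n\|\le 42\,KC\,(n^{-1}\log n)^{3/5},\tag{2}$$
$$\|\widetilde{\mathbb H}_n-\mathbb Y_n\|\le 10\,KC^2\,(n^{-1}\log n)^{4/5}.\tag{3}$$
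*Almost surely, (2) and (3) hold for all sufficiently large $n$.*

Throughout, let $h=(n^{-1}\log n)^{1/5}$ and $\epsilon=Kh^2$.

**Main steps:**

**A.** (Lemma 4.1.) With probability at least $1-2n^{-2}$,
$$|G(y)-G(x)|\le\epsilon\,(h+|y-x|)\qquad\text{for all }x,y\ge0.\tag{4}$$

**B.** (Lemma 3.1.) Suppose that (4) holds. If $x\le\tau$ lies between consecutive knots $s<t$, and $u=x-s$, then
$$|\Delta(x)|\le21\,\epsilon(h+u),\qquad 0\le D(x)\le5\,\epsilon u(h+u),\qquad \kappa u^3\le720\,\epsilon(h+u).\tag{5}$$

*Proof of Theorem 2.1 assuming A and B.* Suppose that (4) holds, and let $x\in[0,\tau]$. If $x$ is a knot or $x>t_m$, then $\Delta(x)=D(x)=0$. Otherwise B applies. By the last inequality in (5), either $u\le h$ or $\kappa u^2\le1440Kh^2$. In both cases $u\le Ch$ and $h+u\le2Ch$. The first two inequalities in (5) now give
$$|\Delta(x)|\le42KCh^3,\qquad 0\le D(x)\le10KC^2h^4,$$
which are (2) and (3). The almost sure statement follows from A and the Borel–Cantelli lemma. □

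Two further problems posed in [2] are not addressed by this argument: the corresponding theorem for the maximum likelihood estimator, and the extension to $k$-monotone densities with $k\ge3$.

## 3. Concavity between knots

Step B is deterministic. We integrate $\widetilde f_n-f$ twice, starting at a knot, and divide by the squared distance from that knot. By the integral form of Taylor's remainder this operation preserves concavity, a classical property of divided differences. The characterization (1) bounds the resulting function from below, and also controls its tangent at the next knot.

**Lemma 3.1.** *Assume C1, C2 and (4). Let $s<t$ be consecutive knots, let $x\in(s,t)$ with $x\le\tau$, and put $u=x-s$. Then (5) holds.*

*Proof.* Let $L=t-s$ and $g=\widetilde f_n-f$. For $v>0$ define
$$\phi(v)=\frac1{v^2}\int_0^v(v-w)\,g(s+w)\,dw=\int_0^1(1-r)\,g(s+rv)\,dr .$$
Since $g$ is continuous, the first expression shows that $\phi$ is continuously differentiable. Since $\widetilde f_n$ is linear on $[s,t]$, the function $g$ is concave on $[s,t]$, and $g(y)+\kappa(y-s)^2/2$ is concave on $[s,x]$. The second expression, with $\int_0^1(1-r)r^2\,dr=1/12$, therefore shows that
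$$\phi\ \text{ is concave on }(0,L],\qquad \phi(v)+\kappa v^2/24\ \text{ is concave on }(0,u].\tag{6}$$

Put $e(v)=G(s+v)-G(s)$. Because $\widetilde F_n-F=\Delta+G$ and $\Delta(s)=D(s)=0$,
$$\bigl(v^2\phi(v)\bigr)'=\int_0^vg(s+w)\,dw=\Delta(s+v)+e(v),\qquad v^2\phi(v)=D(s+v)+\int_0^ve(w)\,dw .$$
Let $b(v)=\epsilon(1+h/v)$. By (4), $|e(w)|\le v\,b(v)$ for $0\le w\le v$, and so
$$\Bigl|\phi(v)-\frac{D(s+v)}{v^2}\Bigr|\le b(v),\qquad \Bigl|2\phi(v)+v\phi'(v)-\frac{\Delta(s+v)}{v}\Bigr|\le b(v).\tag{7}$$
Write $B=b(u)$, and note that $b(L)\le B$ and $b(u/2)\le2B$. Using $D\ge0$ and $D(t)=\Delta(t)=0$ in (7), we obtain
$$\phi(u)\ge-B,\qquad\phi(u/2)\ge-2B,\qquad\phi(L)\le B,\qquad L\phi'(L)\ge-3B.\tag{8}$$

*The tangent at $L$.* By (8) and the concavity of $\phi$,
$$\phi(u)\le\phi(L)-(L-u)\phi'(L)\le4B,\qquad u\phi'(u)\ge u\phi'(L)\ge-3B.\tag{9}$$

*The tangent at $u$.* The second function in (6) lies below its tangent at $u$. Evaluating this at $u/2$ gives $\phi(u/2)+\kappa u^2/96\le\phi(u)-u\phi'(u)/2$. Hence, by (8) and (9),
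$$u\phi'(u)+\kappa u^2/48\le2\{\phi(u)-\phi(u/2)\}\le12B.\tag{10}$$

Together, (8)–(10) yield
$$|\phi(u)|\le4B,\qquad|u\phi'(u)|\le12B,\qquad\kappa u^2\le48\cdot15B=720B.$$
Now (7) with $v=u$ gives $|\Delta(x)|\le(8+12+1)uB$ and $D(x)\le(4+1)u^2B$. Since $uB=\epsilon(h+u)$, all of (5) follows. □

## 4. Appendix: increments of the empirical process

Step A is a crude form of the standard oscillation bounds for the empirical process (compare Stute [11]). We prove it by the usual combination of Chernoff's bound and a grid.

**Lemma 4.1.** *Assume C1. For $n\ge3$, (4) holds with probability at least $1-2n^{-2}$.*

*Proof.* Note that $h<1$ and $1/n\le h^5\le h^3$. Choose $0=q_0<q_1<\dots<q_n=\infty$ with $F(q_j)=j/n$, and set $G(\infty)=0$. For $i\ne j$ we have $n\{G(q_i)-G(q_j)\}=\pm(N-np)$, where $N$ is binomial with parameters $n$ and $p=|i-j|/n$. For $|\lambda|\le1$,
$$E\,e^{\lambda(N-np)}\le\exp\{np(e^\lambda-1-\lambda)\}\le\exp(np\lambda^2).$$
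Markov's inequality with $\lambda=\pm h^2$ gives
$$P\bigl(G(q_i)-G(q_j)>h^2p+4h^3\bigr)\le\exp(-4nh^5)=n^{-4}.$$
There are $n(n+1)\le2n^2$ ordered pairs $i\neq j$. Thus, with probability at least $1-2n^{-2}$,
$$G(q_i)-G(q_j)\le h^2|i-j|/n+4h^3\qquad\text{for all }i,j.\tag{11}$$

Given $x,y\ge0$, choose $i,j$ with $q_{i-1}\le y\le q_i$ and $q_j\le x\le q_{j+1}$. Monotonicity of $\mathbb F_n$ and $F$ gives $G(y)\le G(q_i)+1/n$ and $G(x)\ge G(q_j)-1/n$. Also
$$|i-j|/n\le|F(y)-F(x)|+2/n\le f(0)|y-x|+2/n.$$
So (11) implies
$$G(y)-G(x)\le f(0)h^2|y-x|+4h^3+4/n\le Kh^2(|y-x|+h).$$
Interchanging $x$ and $y$ gives (4). □
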